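# Capacity-constrained facility location in every dimension and every norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A facility serves only the $k$ closest of $n$ agents. Aziz, Chan, Lee and Parkes proved that on an interval, for $k<n$, the dominant-strategy incentive compatible mechanisms are exactly the generalized medians. We classify these mechanisms on every convex subset of every finite-dimensional normed space. We assume no unanimity, anonymity or continuity. We also determine the optimal welfare approximation ratio on the interval for all $n$ and $k$, closing the gap left by Aziz et al.

## 1. Introduction

### The model

Let $X$ be a nonempty convex subset of a finite-dimensional real normed space $V$. The agents $N=\{1,\dots,n\}$, $n\ge2$, have private locations in $X$. A *mechanism* $M:X^n\to X$ maps their reports to a facility location.

A facility at $s$ with capacity $k\ge 1$ serves the $k$ agents whose true locations are closest to $s$. Ties are broken by a priority order on $N$. A served agent at $x$ gets utility $v(\|x-s\|)$, where $v$ is strictly decreasing and nonnegative on the distances occurring in $X$. An unserved agent gets $0$.

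The mechanism is *DIC* if truthful reporting maximizes each agent's utility, for all true locations, all reports of the others, and all priority orders. For $X=[0,1]$ this is the model of [1].

The quantifier over priority orders is implicit in [1], whose proofs give top priority to the deviating agent. It cannot be dropped. On $[0,1]$, consider the rule that outputs $\min\{x_n,1/2\}$ if $x_n<1$, and $0$ if $x_n=1$. It is discontinuous. Yet it cannot be manipulated if $k<n$ and agent $n$ always loses ties, because at $x_n=1$ no available location serves her.

A *dictatorship* always outputs the report of one fixed agent. A *generalized median* is a real-valued function
$$\mu(z_1,\dots,z_n)=\min_{S\subseteq N}\max\Big\{a_S,\ \max_{i\in S}z_i\Big\},\qquad a_S\in[-\infty,\infty].\tag{1}$$

### Previous results

The main theorem of Aziz, Chan, Lee and Parkes [1] concerns $X=[0,1]$. It says that a mechanism is DIC for some $k<n$ if and only if it is DIC for all $k$, if and only if it is a generalized median.

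They also study the *approximation ratio*: the worst-case ratio of the optimal total utility to that of the mechanism, for $v(t)=1-t$. For $k\le\lfloor n/2\rfloor$ they show that the best DIC ratio is $2k/(k+1)$. For larger $k<n$ they leave a gap between
$$\frac{n-1}{k+1}\qquad\text{and}\qquad\min\Big\{\frac{2k}{k+1},\ 1+\frac{2(n-k+1)}{3k-2n-2}\Big\},$$
where the last term applies when $3k>2n+2$.

Later work in this model studies percentile mechanisms, with several facilities and in higher dimensions [2], and with Bayesian agents [3]. To my knowledge, no characterization of all DIC mechanisms beyond the interval was known, and the gap above was open.

Without capacities, generalized medians go back to Moulin [4] and Border and Jordan [5]. In higher dimensions there are characterizations for separable preferences [5], for grids and median spaces [6, 7], and for convex preferences [8]. Jia [9] recently gave one for Euclidean distance under further axioms. These results do not treat the interdependent, discontinuous utilities that a capacity creates.

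### New results

Write
$$[x,y]=\{z\in V:\|x-z\|+\|z-y\|=\|x-y\|\}.$$
The word *segment* always means a straight segment. A set $G\subseteq X$ is *gated in $X$* [10] if each $x\in X$ has a *gate* $g(x)\in G$ with $g(x)\in[x,t]$ for all $t\in G$. The gate is then the unique point of $G$ nearest to $x$.

A direct sum $W=W_1\oplus\dots\oplus W_r$ is an *$\ell_1$-sum* if $\|\sum w_j\|=\sum\|w_j\|$ whenever $w_j\in W_j$. A nonzero space is *indecomposable* if it is not an $\ell_1$-sum of two nonzero subspaces. Every finite-dimensional space is an $\ell_1$-sum of indecomposable ones.

**Theorem 1.** For a mechanism $M$ on $X$, the following are equivalent.

- **(a)** $M$ is DIC for some $k<n$.
- **(b)** $M$ is DIC for every $k\le n$.
- **(c)** $M(\mathbf x)\in[x_i,M(x_i',\mathbf x_{-i})]$ for all $i$, $\mathbf x$ and $x_i'$.
- **(d)** $M$ takes values in a gated set $R\subseteq X$, with gate map $g$, and has the following form. Translate so that $0\in R$. Write $\operatorname{span}R$ as an $\ell_1$-sum of indecomposable spaces $W_1,\dots,W_r$, with projections $P_j$. Then
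$$M(\mathbf x)=\sum_{j=1}^r M_j\big(P_jg(x_1),\dots,P_jg(x_n)\big),$$
where $M_j$ is a generalized median if $\dim W_j=1$ and a dictatorship if $\dim W_j\ge2$.

**Corollary 2.** Let $k<n$, and let $X$ have nonempty interior in $V$.

1. Suppose $\dim V\ge2$ and $V$ has no subspace isometric to $\ell_1^2$. This holds for every strictly convex norm and every smooth norm. Then the DIC mechanisms are exactly the constants and the dictatorships.
2. If $V=\ell_1^d$, the DIC mechanisms are exactly the mechanisms that apply a generalized median in each coordinate.
3. If $V=\ell_\infty^d$, $d\ge3$ and $X=[0,1]^d$, the DIC mechanisms are exactly the dictatorships and the $X$-valued maps
$$M(\mathbf x)=o+\mu\big(\tau(x_1),\dots,\tau(x_n)\big)\,e.$$
Here $o\in X$, $e\in\{\pm1\}^d$, $\mu$ is a generalized median, and $\tau(x)$ is the average of the largest and smallest of the numbers $e_l(x-o)_l$, $1\le l\le d$.

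The main theorem of [1] is the case $X=[0,1]$ of part 2. Since $\ell_\infty^2$ is isometric to $\ell_1^2$, the corollary covers the cube under every $\ell_p$ norm.

For example, the coordinatewise median is manipulable in the Euclidean plane. Take $k=2$ and agents at $(0,0)$, $(1,0)$ and $(1/2,3/5)$. The third agent is not served at the median $(1/2,0)$, but she is served if she reports $(0,0)$.

**Theorem 3.** Let $v(t)=1-t$ and $1\le k<n$.

1. On $[0,1]$, the best approximation ratio of a DIC mechanism is exactly
$$\frac{\min\{2k,\ 2\lfloor n/2\rfloor+1\}}{k+1},$$
and the median attains it.
2. In the setting of Corollary 2(1), let $X$ be compact of diameter $1$, and put $\rho=\min_{s\in X}\max_{x\in X}\|x-s\|$. The best ratio is exactly $\min\{k,1/(1-\rho)\}$.

So on the interval the median is optimal at every capacity. For $n=100$ and $k=75$, the previous bounds were about $1.303$ and $1.974$, and the exact value is $101/76\approx1.329$.

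Conditions like (c) are known for voting on trees and lattices [11, 12]. The two main steps here are that a capacity constraint forces (c) in every norm (Section 3), and that (c) with unanimity forces dictatorship on every indecomposable space of dimension at least two (Section 5). We treat only deterministic mechanisms and one facility.

## 2. Elementary facts

**(F1)** If $y\in[x,z]$ and $z\in[x,w]$, then $y\in[x,w]$.

**(F2)** In an $\ell_1$-sum, $z\in[x,y]$ if and only if $P_jz\in[P_jx,P_jy]$ for every $j$.

Both follow from the triangle inequality.

**(F3)** If $e$ is an extreme point of the unit ball, then $[x,x+\lambda e]$ is the segment between its endpoints. Indeed, if $e=u+w$ with $u,w\ne0$ and $\|u\|+\|w\|=1$, then $e$ is a proper convex combination of $u/\|u\|$ and $w/\|w\|$.

**(F4)** If $\|u+w\|=\|u\|+\|w\|$, the same holds for $\alpha u$ and $\beta w$ with $\alpha,\beta\ge0$. Indeed, a norm-one functional that norms $u+w$ also norms $u$ and $w$.

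**(F5)** If $G$ is gated in $X$, its gate map is $1$-Lipschitz, so $G$ is closed in $X$. Also $[t,t']\cap X\subseteq G$ for $t,t'\in G$, so $G$ is convex.

For the first claim, add
$$\|x-g(x)\|+\|g(x)-g(y)\|=\|x-g(y)\|\le\|x-y\|+\|y-g(y)\|$$
to the same inequality with $x$ and $y$ exchanged. For the second, $z\in[t,t']\cap X$ gives
$$\|t-t'\|=\|t-g(z)\|+\|g(z)-t'\|+2\|z-g(z)\|,$$
so $z=g(z)$.

Call $M$ a *gate mechanism* if it satisfies (c). Equivalently, each section $M(\cdot,\mathbf x_{-i})$ is the gate map onto its own range. By (F5), gate mechanisms are continuous. Call $M$ *unanimous* if $M(z,\dots,z)=z$ for all $z$.

## 3. Equivalence of (a), (b) and (c)

The implication (b)⇒(a) is trivial.

### Proof of (c)⇒(b)

Let $s$ be the outcome when agent $i$ is truthful, and $t$ the outcome after a misreport. For each agent $j$, with true location $x_j$,
$$\|x_j-t\|\le\|x_j-s\|+\|s-t\|.$$
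By (c), equality holds for $j=i$. So every agent ranked ahead of $i$ at $s$ is also ahead of her at $t$. If $i$ is served at $t$, she is therefore served at $s$, which is at least as close. Since utilities are nonnegative, she does not gain. ∎

### Proof of (a)⇒(c)

Passing to the affine hull, assume that $X$ has nonempty interior. Fix $i$ and the other agents' reports. Let $f(x)$ be the outcome when $i$ reports $x$. Put $O=f(X)$ and $h(x)=\|x-f(x)\|$.

If all agents are truly at $x$ and $i$ has top priority, she is served everywhere. Hence DIC gives
$$h(x)=\operatorname{dist}(x,O).\tag{2}$$
In particular, $h$ is $1$-Lipschitz. Next we claim that, for $x,y\in X$ and $t\in O$,
$$\|y-f(x)\|\le h(x)\quad\Longrightarrow\quad\|y-t\|\le\|x-t\|.\tag{3}$$
This is trivial if $h(x)=0$. Suppose $\|y-f(x)\|<h(x)$. Let $i$ be truly at $x$ and the other $n-1\ge k$ agents truly at $y$. Truthful reporting leaves $i$ unserved. If $\|x-t\|<\|y-t\|$, she would be served at $t$ with utility $v(\|x-t\|)>v(\|y-t\|)\ge0$, contradicting DIC. The case of equality follows by approaching $y$ along the segment from $f(x)$.

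**Step 1: $O$ is convex.** Let $z$ lie on the segment between $t,t'\in O$. Put $a=f(z)$. By (3) with $y=a$, we have $\|a-t'\|\le\|z-t'\|$. By (2), $h(z)\le\|z-t'\|$.

Let $y$ be the point of the segment from $a$ to $t'$ at distance $\min\{h(z),\|a-t'\|\}$ from $a$. Then $\|y-t'\|\le\|z-t'\|-h(z)$, while (3) gives $\|y-t\|\le\|z-t\|$. Adding gives $\|t-t'\|\le\|t-t'\|-h(z)$. So $z=f(z)\in O$.

**Step 2: nearest points in $O$ are unique.** Suppose $s\ne s'$ are both nearest to $x\in X$. Put $\rho=h(x)>0$, $\ell=\|s-s'\|$ and $c=(s+s')/2$. Since $c\in O$ and the norm is convex, $\|x-c\|=\rho$.

For $0<\delta<1$, let $w,t,t'$ be the images of $x,s,s'$ under the map $z\mapsto c+\delta(z-c)$. Then $t,t'\in O$, and both are at distance $\delta\rho$ from $w$. Also $h(w)\ge h(x)-\|x-w\|=\delta\rho$. So $h(w)=\delta\rho$, and $a=f(w)$ satisfies $\|a-c\|\le2\delta\rho$. Put
$$\lambda=\frac{\delta\rho}{\ell/2+2\delta\rho},\qquad y=a+\lambda(s-a),\qquad y'=a+\lambda(s'-a).$$
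Both points lie in $X$, within distance $\delta\rho$ of $a$. Applying (3) at $w$ gives $\|y-t'\|\le\delta\rho$ and $\|y'-t\|\le\delta\rho$. But
$$(y-t')-(y'-t)=(\lambda+\delta)(s-s'),$$
so $(\lambda/\delta+1)\ell\le2\rho$. Letting $\delta\to0$ gives $2\rho+\ell\le2\rho$, a contradiction.

**Step 3: $f(x)\in[x,t]$ for $x\in\operatorname{int}X$ and $t\in O$.** We may assume $s=f(x)\ne x$. For $0<\delta<1$, the point $w=s+\delta(x-s)$ is interior to $X$. It has $s$ as a nearest point in $O$, so $f(w)=s$ by Step 2.

Choose a norm-one linear functional $\phi$ with $\phi(w-t)=\|w-t\|$. Let $D$ be the closed ball of radius $\|w-s\|$ about $s$. For $y\in D\cap X$, (3) gives
$$\phi(y-t)\le\|y-t\|\le\phi(w-t).$$
Since $w$ is interior to $X$, it is a local maximizer of $\phi$ on $D$, and hence a global one. Thus $\phi(w-s)=\|w-s\|$. As $x-w$ is a positive multiple of $w-s$,
$$\|x-t\|\ge\phi(x-w)+\phi(w-t)=\|x-w\|+\|w-t\|.$$
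Letting $\delta\to0$ gives $s\in[x,t]$.

**Step 4: arbitrary $x\in X$.** Take interior points $x^{(l)}\to x$. Step 3 with $t=f(x)$ gives
$$\|f(x^{(l)})-f(x)\|=\|x^{(l)}-f(x)\|-h(x^{(l)})\to0.$$
So the relation $f(x^{(l)})\in[x^{(l)},t]$ passes to the limit for each $t\in O$. This proves (c). ∎

## 4. Equivalence of (c) and (d)

**Lemma 4.** Let $M$ be a gate mechanism.

1. If $M(\mathbf x)=s$, replacing any set of reports by $s$ leaves the outcome unchanged.
2. If all agents of $S$ report $z$ in $\mathbf x$, and $\mathbf x'$ differs from $\mathbf x$ only on $S$, then $M(\mathbf x)\in[z,M(\mathbf x')]$.

In particular, merging groups of agents, or fixing some reports, gives another gate mechanism.

*Proof.* For part 1, (c) gives $M(s,\mathbf x_{-i})\in[s,s]=\{s\}$; repeat this for each agent in the set. For part 2, start from $\mathbf x'$ and change the reports of $S$ to $z$ one at a time. Consecutive outcomes satisfy $s_l\in[z,s_{l-1}]$. Now apply (F1). ∎

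**Lemma 5.** Let $M$ be a gate mechanism on a convex subset $Y$ of an $\ell_1$-sum $W_1\oplus\dots\oplus W_r$. Then
$$P_jM(\mathbf x)=M_j(P_jx_1,\dots,P_jx_n)$$
for gate mechanisms $M_j$ on $P_jY$. If $\dim W_j=1$, then $M_j$ is a generalized median.

*Proof.* Suppose one agent changes her report but keeps its $j$-th component $z$, and the outcome changes from $s$ to $s'$. By (c) and (F2), $P_js\in[z,P_js']$ and $P_js'\in[z,P_js]$. Hence $P_js=P_js'$. So $M_j$ is well defined, and it satisfies (c) by (F2).

If $\dim W_j=1$, identify $P_jY$ with a real interval. Each section $f$ of $M_j$ is the nearest-point map onto a subinterval. So for $\alpha\le z\le\beta$ in $P_jY$,
$$f(z)=\min\{f(\beta),\max\{z,f(\alpha)\}\}.$$
Expanding each variable in turn gives (1) on $[\alpha,\beta]^n$. Here $a_S$ is the outcome when $S$ reports $\alpha$ and the others report $\beta$. Finally, exhaust $P_jY$ by increasing compact intervals, and pass to a subsequence along which every $a_S$ converges in $[-\infty,\infty]$. ∎

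The remaining ingredient is proved in Section 5.

**Proposition 6.** Let $W$ be indecomposable with $\dim W\ge2$, and let $Y\subseteq W$ be convex with nonempty interior. Every unanimous gate mechanism on $Y$ is a dictatorship.

### Proof of (c)⇒(d)

Let $R=M(X^n)$ and $g(z)=M(z,\dots,z)$. By Lemma 4(2) with $S=N$, the set $R$ is gated with gate map $g$. In particular, $R$ is convex.

For $t\in R$ we have $\|x_i-t\|=\|x_i-g(x_i)\|+\|g(x_i)-t\|$. So $x_i$ and $g(x_i)$ have the same nearest point in the range of any section of $M$. Therefore
$$M(\mathbf x)=M(g(x_1),\dots,g(x_n)).$$

The restriction of $M$ to $R^n$ is a unanimous gate mechanism on $R$. Apply Lemma 5 to it. Each $M_j$ is unanimous, and $P_jR$ has nonempty interior in $W_j$. Lemma 5 and Proposition 6 now give (d). ∎

### Proof of (d)⇒(c)

Dictatorships satisfy (c). So do generalized medians, since their sections have the form $z\mapsto\min\{b,\max\{z,a\}\}$.

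Let $s=M(\mathbf x)$ and $t=M(x_i',\mathbf x_{-i})$. By (F2), $s\in[t,g(x_i)]$. Since $t\in R$, we also have $g(x_i)\in[t,x_i]$. By (F1), $s\in[t,x_i]$. ∎

## 5. Proof of Proposition 6

Let $U=\operatorname{int}Y$, and let $E$ be the set of extreme points of the unit ball of $W$. The ball is the convex hull of $E$. We use indecomposability through the following observation.

**(∗)** If $W=L\oplus L'$ and $E\subseteq L\cup L'$, then $L=W$ or $L'=W$.

Indeed, the norm $u+u'\mapsto\|u\|+\|u'\|$ equals $1$ on $E$, so it is at most $1$ on the unit ball. With the triangle inequality, this makes $L\oplus L'$ an $\ell_1$-sum.

Say that a linear functional on a subspace $L$ *isolates* $e\in E\cap L$ if it equals $1$ at $e$ and vanishes on $(E\cap L)\setminus\{\pm e\}$. Since $\dim W\ge2$, applying (∗) to $\mathbb Re\oplus\ker\phi$ gives:

**(∗∗)** No linear functional $\phi$ on $W$ isolates a point of $E$.

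For $y\in U$ and $e\in E$, define the *chord* $C(y,e)=U\cap(y+\mathbb Re)$.

**Lemma 7.** Let $G$ be gated in $Y$, let $y\in G\cap U$, and put $L=\operatorname{span}(G-G)$.

1. $[0,w]\subseteq L$ for every $w\in L$.
2. If $e\in E\cap L$, then $G\cap C(y,e)\ne\{y\}$.
3. If $e\in E\cap L$ and $C(y,e)\not\subseteq G$, then some functional on $L$ isolates $e$.
4. If $L=W$, then $G=Y$.

*Proof.* For $q\in G\cap U$, let $T_q$ be the closed cone generated by $G-q$. Suppose $e\in E$ and $q+\lambda e\notin G$ for all small $\lambda>0$. By (F3), the gate of $q+\lambda e$ is $q$ for such $\lambda$. By (F4) and continuity,
$$\|\lambda e-w\|=\lambda+\|w\|\qquad\text{for all }\lambda\ge0,\ w\in T_q.\tag{4}$$

*Part 1.* Choose $q\in U$ in the relative interior of $G$. Let $z\in[0,w]$. For small $\varepsilon>0$ we have $q+\varepsilon w\in G$ and $q+\varepsilon z\in[q,q+\varepsilon w]\cap Y$. By (F5), $q+\varepsilon z\in G$, so $z\in L$.

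*Part 2.* Otherwise (4) holds at $q=y$ for both $e$ and $-e$. Since $e\in L$, there are $w$ and $\lambda>0$ with $w,\,w+\lambda e\in G-y$. Then $\|w+\lambda e\|=\|w\|+\lambda$ and $\|w\|=\|w+\lambda e\|+\lambda$, a contradiction.

*Part 3.* Take the interior and boundary of $G$ relative to $y+L$. After changing the sign of $e$ if necessary, $y+\lambda e\in U\setminus G$ for some $\lambda>0$. Since $U\setminus G$ is open, we may move $y$ slightly so that it is interior to $G$. The segment from $y$ to $y+\lambda e$ then contains a boundary point $y+\eta e\in U$ of $G$, with $\eta>0$.

Boundary points with a unique supporting hyperplane are dense in the boundary, because convex functions are differentiable almost everywhere. Choose such a point $q$ so close to $y+\eta e$ that $q\in U$ and $q-\eta e$ is interior to $G$. Then $q\in G$, as $G$ is closed in $Y$. Moreover $T_q=\{w\in L:\phi(w)\le0\}$ for a functional $\phi$ with $\phi(e)>0$. Normalize so that $\phi(e)=1$.

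Let $e_1,e_2\in E\cap L$ satisfy $0<\phi(e_1)\le\phi(e_2)$. Apply (4) to $e_1$, with $\lambda=1$ and $w=e_1-e_2$. This gives $1=1+\|e_1-e_2\|$, so $e_1=e_2$. Thus $e$ is the only point of $E\cap L$ at which $\phi$ is positive. Since $E=-E$, the functional $\phi$ isolates $e$.

*Part 4.* By part 3 and (∗∗), $G$ contains $C(z,e)$ for every $z\in G\cap U$ and every $e\in E$. Since $G$ is convex and $E$ spans $W$, the set $G\cap U$ is open. It is also nonempty and closed in the connected set $U$, so $U\subseteq G$. As $G$ is closed in $Y$, we get $G=Y$. ∎

**Lemma 8.** Every unanimous two-agent gate mechanism $m$ on $Y$ is a dictatorship.

*Proof.* For $y\in U$, put $A_y=m(Y,y)$ and $B_y=m(y,Y)$. These sets are gated and contain $y$. Let $L_y=\operatorname{span}(A_y-y)$ and $L_y'=\operatorname{span}(B_y-y)$.

By (c) and unanimity, $m(x,y)\in[x,y]$. So by (F3), if $x$ and $y$ lie on a common chord, then $m(x,y)$ lies on the segment between them.

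**Step 1: $E\subseteq L_y\cup L_y'$ for a dense set of $y\in U$.** For $e\in E$, let
$$Z_e=\{y\in U:\ m(z,y)=y=m(y,z)\text{ for all }z\in C(y,e)\}.$$
This set is closed in $U$, because $m$ is continuous and $U$ is open. It meets each line of direction $e$ at most once, since two such points $y,z$ satisfy $y=m(z,y)=z$. So $Z_e$ is nowhere dense.

Let $E_0$ be a countable dense subset of $E$. By Baire's theorem, the points $y\notin\bigcup_{e\in E_0}Z_e$ are dense in $U$. For such a $y$ and each $e\in E_0$, one of $A_y,B_y$ contains a second point of $C(y,e)$. Hence $E_0\subseteq L_y\cup L_y'$. This union is closed, so it contains $E$.

Fix such a $y$, and note that $L_y+L_y'=W$.

**Step 2: $K=L_y\cap L_y'$ is zero.** Any nonzero $w\in K$ can be written as $\sum\lambda_le_l$ with $e_l\in E$, $\lambda_l>0$ and $\sum\lambda_l=\|w\|$. Each $\lambda_le_l$ lies in $[0,w]$, and hence in $K$ by Lemma 7(1). So $E\cap K$ spans $K$.

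Suppose $e\in E\cap K$. We claim that $C(y,e)\not\subseteq A_y$. By Lemma 7(2), there is a point $u\ne y$ in $B_y\cap C(y,e)$. By convexity we may take $u$ so close to $y$ that $z=2y-u\in U$. Since $u\in B_y$, we have $m(y,u)=u$.

Suppose $z\in A_y$, so that $m(z,y)=z$. By the Lipschitz property, $m(z,u)$ is within $\|u-y\|=\|y-z\|$ of $z$. It also lies on the segment from $z$ to $u$, so it lies on the segment from $z$ to $y$. The convex set $A_u$ contains $m(z,u)$ and $u$, so it contains $y$. Thus $m(y,u)=y$, a contradiction. This proves the claim.

By symmetry, $C(y,e)\not\subseteq B_y$. Lemma 7(3) now gives functionals on $L_y$ and on $L_y'$ that isolate $e$. They agree on $E\cap K$, and hence on $K$. So they have a common linear extension to $W$. Since $E\subseteq L_y\cup L_y'$, the extension isolates $e$, contradicting (∗∗). Therefore $K=0$.

**Step 3: conclusion.** By (∗), $L_y=W$ or $L_y'=W$. By Lemma 7(4), $A_y=Y$ or $B_y=Y$. So the sets
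$$Y_1=\{y\in Y:m(\cdot,y)=\mathrm{id}\},\qquad Y_2=\{y\in Y:m(y,\cdot)=\mathrm{id}\}$$
have dense union. Both are closed in $Y$, so they cover $Y$.

If $y\in Y_1$ and $z\in Y_2$, then $z=m(z,y)=y$. Since $Y$ has more than one point, one of the two sets must be empty. The other is all of $Y$, so $m$ is a dictatorship. ∎

We pass to $n$ agents by a minimal-coalition argument, as in proofs of Arrow's theorem.

*Proof of Proposition 6.* Let $m_S(x,y)$ be the outcome when $S$ reports $x$ and $N\setminus S$ reports $y$. By Lemmas 4 and 8, either $m_S(x,y)\equiv x$ or $m_S(x,y)\equiv y$. Call $S$ *winning* in the first case. Then $N$ is winning and $\emptyset$ is not. Let $S$ be a minimal winning set.

Suppose $S$ splits into two nonempty sets $S_1$ and $S_2$. Fix $o\in Y$. Let $m(x,y)$ be the outcome when $S_1$ reports $x$, $S_2$ reports $y$, and all others report $o$. This is a gate mechanism, and it is unanimous because $S$ is winning. Neither $S_1$ nor $S_2$ is winning, so $m(x,o)=o=m(o,x)$ for all $x$. This contradicts Lemma 8.

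Hence $S=\{i\}$ for some $i$. If $M(\mathbf x)=s$, Lemma 4(1) gives $s=m_{\{i\}}(x_i,s)=x_i$. ∎

This completes the proof of Theorem 1.

## 6. Proof of Corollary 2

**Part 1.** Constants and dictatorships satisfy (c). Conversely, $V$ is indecomposable, since a nontrivial $\ell_1$-sum contains $\ell_1^2$. By (d), it suffices to show that a gated set $R$ is a point or all of $X$.

Put $L=\operatorname{span}(R-R)$. If $L=V$, then $R$ meets $\operatorname{int}X$, and Lemma 7(4) gives $R=X$. Suppose $0\ne L\ne V$. Choose $x\in X\setminus R$ so close to a relative interior point of $R$ that its gate $s$ is also in the relative interior. For small nonzero $w\in L$ we have $s\pm w\in R$, so
$$\|(x-s)\pm w\|=\|x-s\|+\|w\|.$$
By (F4), $x-s$ and $w$ span a copy of $\ell_1^2$, a contradiction.

**Part 2.** Necessity follows from (c) and Lemma 5. Sufficiency follows from (F2), since generalized medians satisfy (c).

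**Part 3.** For $x\in V$ and $\lambda\in\mathbb R$,
$$\|x-o-\lambda e\|_\infty=\max_l|e_l(x-o)_l-\lambda|=\|x-o-\tau(x)e\|_\infty+|\tau(x)-\lambda|.\tag{5}$$
(This is the standard example of a semi-$L$-summand in the sense of Lima [13].) Since $\mu$ satisfies (c), identity (5) shows that the listed mechanisms do too.

For the converse, let $G\subseteq X$ contain $[t,t']\cap X$ for all $t,t'\in G$. Suppose some difference $t-t'$ is not a multiple of a sign vector. Then $|t_l-t_l'|<\|t-t'\|_\infty$ for some $l$. Let $c=(t+t')/2$, and obtain $c'\in X$ by slightly changing coordinate $l$ of $c$. Both points lie in $[t,t']$, and hence in $G$. They differ in only one coordinate, so $[c,c']$ contains a neighborhood of their midpoint. Thus $G$ has nonempty interior. Otherwise all differences are multiples of sign vectors, and the convex set $G$ lies on a line $o+\mathbb Re$ with $e\in\{\pm1\}^d$.

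By (F2), the same argument, with $V$ in place of $X$, applies to the summands of an $\ell_1$-decomposition of $V$. So proper summands have dimension at most one. Since $d\ge3$, the space $V$ is indecomposable.

Now apply the dichotomy to the set $R$ in (d). If $R$ has nonempty interior, then $R=X$ by Lemma 7(4), and $M$ is a dictatorship. Otherwise $R=o+Ie$ for a compact interval $I$. By (5), the gate of $x$ is $o+\kappa(\tau(x))e$, where $\kappa$ is the nearest-point map onto $I$. So $M$ has the stated form, with $\mu$ a constant or a generalized median composed with $\kappa$ in each variable. This $\mu$ is a gate mechanism on $\mathbb R$ by (d)⇒(c), and hence a generalized median by Lemma 5. ∎

## 7. Proof of Theorem 3

The total utility at a location $s$ is $\max_{|T|=k}\sum_{i\in T}(1-\|x_i-s\|)$. Write ALG for its value at the mechanism's output and OPT for its maximum over $s$. Clearly $\mathrm{OPT}\le k$. Put $q=\lfloor n/2\rfloor$, so that $k\le n-1\le2q$.

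### Part 1: lower bound

We use the construction of [1] with a sharper count. Take $n$ distinct reports within $\varepsilon$ of $1/2$, and let $s$ be the outcome. Move the agents below $s$ to $0$ and those above $s$ to $1$. The outcome stays at $s$, because each section is a nearest-point map onto an interval.

If $|s-1/2|>\varepsilon$, all agents are now at the endpoint farther from $s$, and the ratio is at least $2$.

Otherwise, let $\theta\in\{0,1\}$ be the number of agents at $s$. Some endpoint holds at least $q$ agents, so
$$\mathrm{ALG}\le\frac{k+\theta}2+k\varepsilon,\qquad\mathrm{OPT}\ge\min\Big\{k,\ q+\frac\theta2\Big\}-\varepsilon.$$
Since $k\le2q$, the quantity $\min\{2k,2q+\theta\}/(k+\theta)$ is minimized at $\theta=1$. Letting $\varepsilon\to0$ gives the bound.

### Part 1: upper bound

Sort the agents by location, and put $r=n-q$. Let $s$ be the lower median $x_r$ or the upper median $x_{q+1}$. We treat both so that we may reflect the interval.

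First we show that
$$\mathrm{ALG}\ge\frac{k+1}2.\tag{6}$$
There are $\lfloor(n-1)/2\rfloor$ disjoint pairs, each consisting of one agent before the median agent and one after her. The two values $1-|x_i-s|$ in a pair sum to at least $1$. The pairs contain at least $n-2\ge k-1$ agents, so the best $k-1$ of these agents contribute at least $(k-1)/2$. The median agent contributes $1$. This proves (6), and settles the case $k\le q$.

Now let $k>q$, so that $k\ge r$. We claim that
$$\mathrm{OPT}-\mathrm{ALG}\le\frac{2q-k}2.\tag{7}$$
Let $z$ be an optimal location, serving the set $T$. By reflection, assume $\delta=z-s\ge0$. Call the first $r$ agents *left* and the other $q$ agents *right*. Every left agent is at or below $s$.

Suppose $T$ contains $a\le q$ right agents and $k-a$ left agents. When the facility moves from $z$ to $s$, the contribution of each left agent rises by $\delta$, and that of each right agent falls by at most $\delta$.

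*Case $\delta\le1/2$.* Keeping the set $T$ loses at most $(2a-k)\delta\le(2q-k)/2$.

*Case $\delta>1/2$.* Then $s<1/2$, so each left agent contributes at least $1/2$ at $s$. There are $b=r-k+a\le a$ left agents outside $T$. Exchange them for $b$ right agents of $T$. Each exchange loses at most $1/2$. Since $a\le r$ and $\delta>1/2$, the total loss is at most
$$(a-b)\delta-(k-a)\delta+\frac b2=(a-r)\delta+\frac b2\le\frac{a-r+b}2=\frac{2a-k}2.$$

This proves (7). Together with (6), it gives
$$\frac{\mathrm{OPT}}{\mathrm{ALG}}\le1+\frac{2q-k}{k+1}=\frac{2q+1}{k+1}.$$

### Part 2

By Corollary 2(1), only dictatorships and constants need to be considered.

A dictatorship has $\mathrm{ALG}\ge1$, so its ratio is at most $k$. Equality holds when the dictator is at one end of a diameter of $X$ and everyone else is at the other end.

The constant mechanism at $s$ has $\mathrm{ALG}\ge k(1-\rho_s)$, where $\rho_s=\max_{x\in X}\|x-s\|$. Equality holds, with $\mathrm{OPT}=k$, when all agents are at one point farthest from $s$. So its ratio is $1/(1-\rho_s)$. Minimizing over $s$ completes the proof. ∎
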